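\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mgn}{M_{g,n}^{\mathrm{trop}}}
\newcommand{\mgno}{M_{g,n}^{\mathrm{trop}}[1]}
\newcommand{\mtno}{M_{2,n}^{\mathrm{trop}}[1]}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gh}{\widehat{\mathbf{G}}}
\newcommand{\D}{\Delta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}

\title{Connectivity of the tropical moduli spaces $M_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan proved that the link $\mtno$ of the moduli space of $n$-marked tropical curves of genus $2$ is $n$-connected, so that its reduced integral homology vanishes outside the top two degrees. We give a short, self-contained proof that uses no boundary matrices and treats all $n\ge 0$ together. The same argument shows that $\mgno$ is $n$-connected for every $g\ge 2$. We also recover Chan's formula for the Euler characteristic of $\mtno$.
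\end{abstract}

\maketitle

\section{Introduction}

The stable tropical curves of genus $g$ with $n$ marked points form a moduli space $\mgn$, constructed in \cite{BMV, cap}. It is a cone, and its topology is carried by its link $\mgno$, the locus of curves whose edge lengths sum to $1$. By \cite{acp}, the link is the boundary complex of the Deligne--Mumford compactification of $\mathcal{M}_{g,n}$. Its reduced rational homology therefore computes the top-weight cohomology of $\mathcal{M}_{g,n}$.

In genus $0$ and $1$ the link, when nonempty, has the homotopy type of a wedge of spheres \cite{vog, cgp}. In genus $2$ it has dimension $n+2$, and the main theorem of Chan \cite[Theorem 1.2]{chan} says that it is $n$-connected. The purpose of this paper is to give a simpler proof. Higher genus requires no extra work, so we include it.

\begin{thm}\label{t:1}
For all $g\ge 2$ and $n\ge 0$, the space $\mgno$ is $n$-connected. In particular,
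$$\widetilde H_i(\mtno;\ZZ)=0\qquad\text{unless } i=n+1 \text{ or } i=n+2.$$
\end{thm}

The rational form of the homology statement in genus $2$ follows from vanishing theorems for $\mathcal{M}_{2,n}$ (see \cite{chan,cgp}), or from the two-term complex of Bibby--Chan--Gadish--Yun \cite{bcgy}. Neither route controls torsion, because of the automorphisms of tropical curves. For general $g$, Chan--Galatius--Payne prove $(n-5g+4)$-connectivity in \cite[Theorem 1.3]{cgp16}, a bound of $n-3$ is quoted in \cite{chan}, and Allcock--Corey--Payne prove simple connectivity \cite{acop}. We have not found Theorem~\ref{t:1} in the literature for $g\ge 3$.

A short count also gives \cite[Theorem 1.3]{chan}.

\begin{thm}\label{t:2}
If $n\ge 4$, then $\widetilde\chi(\mtno)=(-1)^n\, n!/12$.
\end{thm}

\noindent We do not revisit the machine computation of Betti numbers in \cite[Theorem 1.4]{chan}.

The proof in \cite{chan} starts from the contractibility of the repeated marking locus, a theorem of Chan--Galatius--Payne, and deduces that the larger \emph{bridge locus} is contractible. For $n\ge4$ it then builds a CW structure on the quotient, finds the homology of the \emph{cyclic theta complex} from the Smith normal forms of three families of matrices, and ends with an induction. The cases $n\le 3$ are left to direct computation. Our proof has three steps, and assumes only textbook topology.
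\begin{itemize}
\item A single linear homotopy, which grows bridges and shrinks everything else, shows that the bridge locus is contractible (Theorem~\ref{t:bridge}).
\item Each remaining combinatorial type is attached along the quotient of a sphere by a finite group. Counting edge orbits shows that this quotient is $(n-1)$-connected, unless $g=2$ and every vertex is marked (Corollary~\ref{c:link}).
\item The exceptional types can be added to the bridge locus without changing its homotopy type (Proposition~\ref{p:saturated}).
\end{itemize}
The cyclic theta complex, which accounts for most of the work in \cite{chan}, plays no role.

Several ingredients come from earlier work. The statement of Theorem~\ref{t:bridge} is due to Chan \cite[Theorem 3.3]{chan} in genus $2$, and to Chan--Galatius--Payne \cite[Theorem 1.1]{cgp} in general, where it is deduced from a theory of collapses for symmetric $\Delta$-complexes. Our proof is closer to that of Conant--Gerlits--Vogtmann \cite[\S2]{cgv}, who treat bridges separately from other edges to show that graphs with cut vertices span a rationally acyclic complex. Attaching cones on sphere quotients to a contractible subcomplex is the method of \cite{cgp16, acop}. Lemma~\ref{l:link}(1) is a special case of \cite[Proposition 5.1]{acop}, and the suspension used in Lemma~\ref{l:link}(2) appears in the examples of \cite[\S3]{acop}. Finally, the move in Proposition~\ref{p:saturated}, which pushes a marking onto a longest arc, is the one in Chan's closing induction \cite[Proposition 6.2]{chan}. We use it as an elementary collapse (compare \cite{yun}) and apply it to the cyclic types as well.

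Section~\ref{s:def} fixes notation. Sections~\ref{s:bridge}, \ref{s:link} and~\ref{s:main} carry out the three steps, and Theorem~\ref{t:1} is deduced at the end of Section~\ref{s:main}. Theorem~\ref{t:2} is proved in Section~\ref{s:euler}.

\section{The tropical moduli spaces}\label{s:def}

Fix $g\ge 2$ and $n\ge 0$, and write $X=\mgno$.

\subsection{Graphs and types}
Graphs are finite and connected, may have loops and parallel edges, and are regarded as $1$-dimensional CW complexes. A {\bf leaf} is a vertex of valence $1$. A vertex $v$ of $G$ is a {\bf cut vertex} if the space $G\setminus\{v\}$ is disconnected. An edge is a {\bf bridge} if deleting it disconnects $G$, and a {\bf cycle edge} otherwise. Contracting an edge does not change which of the other edges are bridges.

A {\bf type} $\G=(G,m,w)$ consists of a graph $G$, a marking $m\colon\{1,\ldots,n\}\to V(G)$, and weights $w\colon V(G)\to\ZZ_{\ge0}$, such that
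$$|E(G)|-|V(G)|+1+\sum_v w(v)=g$$
and every vertex is {\bf stable}, meaning $2w(v)+\val(v)+|m^{-1}(v)|\ge 3$. In particular, a leaf has positive weight or at least two markings. Stability gives $|E(G)|\le 3g-3+n$, so there are finitely many types up to isomorphism.

The {\bf contraction} $\G/e$ of a nonloop edge merges its endpoints, adding their weights and pooling their markings. The contraction of a loop deletes it and raises the weight of its vertex by $1$.

\subsection{The link and its subcomplexes}
Let $\D(\G)$ be the simplex of functions $l\colon E(G)\to\RR_{\ge0}$ with sum $1$. The space $X$ is obtained from the disjoint union of these simplices by identifying them along isomorphisms of types, and identifying each $\D(\G/e)$ with the facet $l(e)=0$ of $\D(\G)$. Its points are the isomorphism classes of {\bf tropical curves} of total length $1$, that is, of types with positive edge lengths summing to $1$. Barycentric subdivision makes $X$ a finite CW complex, of dimension $n+2$ when $g=2$.

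A set of types that is closed under contraction determines a CW subcomplex of $X$. By a {\bf subcomplex} we always mean one of these, and we identify it with its set of types.

Let $A(\G)$ be the group of permutations of $E(G)$ induced by automorphisms of $\G$, and put
$$L(\G)=\partial\D(\G)/A(\G).$$
Then $\D(\G)/A(\G)$ is the cone on $L(\G)$, and the complement of $L(\G)$ in it maps injectively to $X$. So if a subcomplex $Y$ contains every $\G/e$ but not $\G$, then
\begin{equation}\label{eq:cone}
Y\cup\{\G\}\ \text{ is the mapping cone of a map }\ L(\G)\to Y.
\end{equation}

\subsection{Facts from topology}
We use the following standard facts about CW complexes; see \cite[Chapters 0 and 4]{hatcher}. As usual, $(-1)$-connected means nonempty.
\begin{enumerate}
\item[(T1)] If $Y$ is a contractible CW subcomplex of $Z$, then $Z\simeq Z/Y$.
\item[(T2)] Let $C$ be the mapping cone of a map $L\to Y$. If $L$ is contractible, then $C\simeq Y$. If $L$ is $(n-1)$-connected and $Y$ is $n$-connected, then $C$ is $n$-connected.
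\item[(T3)] The suspension of a $k$-connected complex is $(k+1)$-connected.
\end{enumerate}

\section{The bridge locus is contractible}\label{s:bridge}

\begin{defn}
A vertex of a type is {\bf singular} if it has positive weight, carries at least two markings, or is a cut vertex. The {\bf bridge locus} $B$ is the set of types with a singular vertex.
\end{defn}

\begin{lemma}\label{l:singular}
Both endpoints of a bridge are singular. The image in $\G/e$ of a singular vertex of $\G$ is singular. Hence $B$ is a subcomplex containing every type with a bridge.
\end{lemma}

\begin{proof}
An endpoint of a bridge is a cut vertex or a leaf, and leaves are singular by stability. Positive weights and repeated markings survive contraction. If $v$ is a cut vertex, write $G$ as a union of two subgraphs that meet only in $v$ and each have an edge. The image of $v$ is again a cut vertex unless $e$ is the only edge of one of them. In that case $e$ is a loop at $v$ or joins $v$ to a leaf, so the image of $v$ has positive weight or two markings.
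\end{proof}

\begin{defn}
The {\bf expansion} $\Gh$ of a type $\G$ is obtained by doing the following at all singular vertices $v$ simultaneously. The markings stay where they are.
\begin{enumerate}
\item[(a)] For each component of $G\setminus\{v\}$ that is attached to $v$ by at least two half-edges, move those half-edges to a new vertex of weight $0$, and join this vertex to $v$ by a new edge.
\item[(b)] Join $w(v)$ new leaves of weight $1$ to $v$ by new edges, and reset the weight of $v$ to $0$.
\end{enumerate}
Let $N(\G)$ be the number of new edges.
\end{defn}

For example, a figure eight with a marking at its vertex expands to a dumbbell with the marking in the middle of its bar.

Contracting the new edges returns $\G$. Each new edge is a bridge, as is visible once the other new edges are contracted. So $\Gh$ and $\G$ have the same cycle edges. The new vertices are stable. A singular vertex $v$ acquires valence $w(v)+c$, where $c$ is the number of components of $G\setminus\{v\}$. Since $g\ge2$, this valence is at least $1$, and it is at least $2$ unless $v$ carries two or more markings. Thus the only unstable vertices of $\Gh$ are unmarked, have weight $0$, and lie between two bridges. Suppressing them turns $\Gh$ into a type.

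\begin{lemma}\label{l:expand}
If $b$ is a bridge of $\G$, then $\widehat{\G/b}=\Gh/b$, with the same new edges. Moreover, $N(\G)\ge1$ for every $\G\in B$.
\end{lemma}

\begin{proof}
The endpoints $v,v'$ of $b$ and their image $\bar v$ are singular by Lemma~\ref{l:singular}. The components of $(G/b)\setminus\{\bar v\}$ are those of $G\setminus\{v\}$ and those of $G\setminus\{v'\}$, except for the two containing the interior of $b$. These two are attached by a single half-edge, so they give no new edge. Also $w(\bar v)=w(v)+w(v')$. At any other vertex, contracting $b$ changes neither the weight, nor the markings, nor the way the half-edges are grouped into components. This proves the first claim.

For the second we may therefore contract all bridges. A singular vertex remains, and (a) or (b) produces a new edge there.
\end{proof}

\begin{thm}\label{t:bridge}
The bridge locus $B$ is contractible.
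\end{thm}

\begin{proof}
Let $B_k$ be the subcomplex of types in $B$ with at most $k$ cycle edges. By (T1) and induction, it is enough to contract $B_0$ and each quotient $B_k/B_{k-1}$.

Let $\G\in B$ have exactly $k$ cycle edges. For $l\in\D(\G)$ and $t\in[0,1]$, give the edges of $\Gh$ the lengths
$$(1-t)\,l(e)\ \text{ on each old edge } e,\qquad t/N(\G)\ \text{ on each new edge}.$$
Suppress the unstable vertices, adding the lengths on their two sides. We get a point in the simplex of a type that has a bridge and $k$ cycle edges. This defines a continuous map
$$h_\G\colon\D(\G)\times[0,1]\longrightarrow B_k,$$
which at $t=0$ is the canonical map. The maps $h_\G$ are compatible with isomorphisms of types and, by Lemma~\ref{l:expand}, with contractions of bridges.

If $k=0$, these are all the identifications that form $B_0$, so the maps $h_\G$ glue to a homotopy on $B_0$. Here $G$ is a tree and all new edges come from (b). At $t=1$ we always reach the same curve: a star with $g$ edges of length $1/g$, leaves of weight $1$, and all markings at the center. So $B_0$ is contractible.

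If $k\ge1$, then $B_k/B_{k-1}$ is formed from the same identifications together with one more: every $l$ that vanishes on a cycle edge is sent to the base point. For such $l$ we have $h_\G(l,t)\in B_{k-1}$ for all $t$. So the maps $h_\G$ glue to a homotopy on $B_k/B_{k-1}$. At $t=1$ all cycle edges have length $0$, so this homotopy ends at the base point.
\end{proof}

\section{Attaching the types outside the bridge locus}\label{s:link}

A type $\G\notin B$ has zero weights, an injective marking, and no cut vertex. Since $g\ge2$, it has no loop, and
\begin{equation}\label{eq:edges}
|E(G)|=|V(G)|+g-1,\qquad |V(G)|\ge n.
\end{equation}
Call a type {\bf saturated} if it is not in $B$ and all its vertices are marked, so that $|V(G)|=n$.

\begin{lemma}\label{l:link}
Let $\G\notin B$, and suppose $A=A(\G)$ is nontrivial.
\begin{enumerate}
\item If every automorphism of $\G$ fixes every vertex, as happens when $\G$ is saturated, then $L(\G)$ is contractible.
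\item If $\G$ has an unmarked vertex, then $L(\G)$ is $(n-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $A$ consists of all permutations that preserve each class of parallel edges. Order each class. Then $L(\G)$ is homeomorphic to the set $D$ of those $l\in\partial\D(\G)$ that are weakly increasing along each class. Let $e$ be the last edge of a class with at least two edges. Every $l\in D$ vanishes on some edge other than $e$, since $l(e)=0$ forces $l$ to vanish on the whole class. So $D$ is star-shaped about the point with $l(e)=1$.

(2) Let $r$ be the number of orbits of edges. Marked vertices are fixed, so there are at least $n+1$ orbits of vertices. The orbits of vertices and edges form a connected graph, so $r\ge n$.

Radial projection from the barycenter identifies $\partial\D(\G)$ equivariantly with the unit sphere $S(U)$ in $U=\{x\in\RR^{E(G)}:\sum x_e=0\}$. Write $U=U^A\oplus W$, where the fixed subspace $U^A$ has dimension $r-1$ and $W\ne0$ is its orthogonal complement. Then $L(\G)$ is the $(r-1)$-fold suspension of $S(W)/A$. The latter is path-connected: either $S(W)$ is path-connected, or it consists of two points, which $A$ exchanges. By (T3), $L(\G)$ is $(r-1)$-connected.
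\end{proof}

\begin{cor}\label{c:link}
If $\G\notin B$, then $L(\G)$ is $(n-1)$-connected, except possibly when $g=2$ and $\G$ is saturated.
\end{cor}

\begin{proof}
If $A(\G)$ is nontrivial, apply Lemma~\ref{l:link}. Otherwise $L(\G)$ is a sphere of dimension $|E(G)|-2$. By \eqref{eq:edges}, this is at least $n$ unless $g=2$ and $|V(G)|=n$.
\end{proof}

\section{The link is $n$-connected}\label{s:main}

It remains to deal with the saturated types in genus $2$. A graph with first Betti number $2$ and no leaves is a subdivision of a theta graph, a dumbbell, or a figure eight, and the last two have cut vertices. So when $g=2$, a type outside $B$ consists of two trivalent {\bf branch vertices} joined by three paths, which we call its {\bf arcs}. By stability, all interior vertices of the arcs are marked.

\begin{prop}\label{p:saturated}
If $g=2$, there is a contractible subcomplex $K\supseteq B$ containing every saturated type.
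\end{prop}

\begin{proof}
Let $\lambda(\G)$ be the largest number of edges in an arc of $\G$. List the saturated types as $\G_1,\ldots,\G_s$, with $\lambda$ weakly decreasing. Starting from $K_0=B$, we construct contractible subcomplexes $K_0\subset\cdots\subset K_s=K$ such that the saturated types in $K_i$ are exactly $\G_1,\ldots,\G_i$.

Suppose $K_{i-1}$ is given, and write $\G=\G_i$. Contracting any edge of $\G$ brings two markings together, so every such contraction lies in $B$.

If $\G$ has parallel edges, put $K_i=K_{i-1}\cup\{\G\}$. This is contractible by \eqref{eq:cone}, Lemma~\ref{l:link}(1), and (T2).

Otherwise, choose an arc with $\lambda(\G)$ edges and a branch vertex $u$. Subdivide the edge of this arc at $u$ by a new vertex $u'$, and move the marking from $u$ to $u'$; see Figure~\ref{f:push}. Call the resulting type $\G^+$ and let $e=uu'$, so that $\G^+/e=\G$. Neither $\G$ nor $\G^+$ is in $K_{i-1}$. Both have no parallel edges and at most one unmarked vertex, so $A(\G)$ and $A(\G^+)$ are trivial.

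\begin{figure}[ht]
\begin{tikzpicture}[dot/.style={fill,circle,inner sep=1.6pt},scale=0.9]
\begin{scope}
\draw[thick] (0,0) circle (1);
\draw[thick] (-1,0)--(1,0);
\node[dot,label=left:$1$] at (180:1){};
\node[dot,label=above:$2$] at (120:1){};
\node[dot,label=above:$3$] at (60:1){};
\node[dot,label=right:$4$] at (0:1){};
\node[dot,label=below:$5$] at (270:1){};
\node at (0.72,-0.22) {$u$};
\node at (-1.6,-1.1) {$\G$};
\end{scope}
\begin{scope}[shift={(5.5,0)}]
\draw[thick] (0,0) circle (1);
\draw[thick] (-1,0)--(1,0);
\draw[line width=2.5pt] (0:1) arc (0:45:1);
\node[dot,label=left:$1$] at (180:1){};
\node[dot,label=above:$2$] at (135:1){};
\node[dot,label=above:$3$] at (90:1){};
\node[dot,label=above:$4$] at (45:1){};
\node[dot] at (0:1){};
\node[dot,label=below:$5$] at (270:1){};
\node at (0.72,-0.22) {$u$};
\node at (22:1.28) {$e$};
\node at (-1.6,-1.1) {$\G^+$};
\end{scope}
\end{tikzpicture}
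\caption{Pushing a marking onto a longest arc, for $n=5$.}\label{f:push}
\end{figure}

We claim that $\G^+/f\in K_{i-1}$ for every edge $f\ne e$. If $f$ is not incident to $u$, then $\G^+/f$ has a repeated marking and lies in $B$. If $f$ is incident to $u$, it lies on one of the other two arcs. If it is that whole arc, contracting it creates a cut vertex, and again we are in $B$. If not, $\G^+/f$ is saturated and has an arc with $\lambda(\G)+1$ edges, so it is some $\G_j$ with $j<i$. This proves the claim.

Hence $K_i=K_{i-1}\cup\{\G,\G^+\}$ is a subcomplex. Since $A(\G)$ and $A(\G^+)$ are trivial, it is obtained from $K_{i-1}$ by attaching the simplex $\D(\G^+)$ along the union of all its facets except $\D(\G)$. A simplex deformation retracts onto such a union, so $K_i\simeq K_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Take $K$ from Proposition~\ref{p:saturated} if $g=2$, and $K=B$ if $g\ge3$. In both cases $K$ is contractible, and $L(\G)$ is $(n-1)$-connected for every $\G\notin K$ by Corollary~\ref{c:link}. Add these types to $K$ one at a time, in order of increasing number of edges. By \eqref{eq:cone} and (T2), every subcomplex along the way is $n$-connected, and the last one is $X$.

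The Hurewicz theorem now gives $\widetilde H_i(X;\ZZ)=0$ for $i\le n$. When $g=2$, the homology also vanishes for $i>\dim X=n+2$.
\end{proof}

\section{The Euler characteristic of $\mtno$}\label{s:euler}

As in \cite[\S7]{chan}, the formula comes from counting theta graphs. Labeling the arcs avoids a sum over partitions.

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $g=2$, $n\ge4$, and $\G\notin B$. If an automorphism exchanged the branch vertices, they would be unmarked and each arc would have at most one interior vertex, giving $n\le3$. So automorphisms fix all vertices.

Build $X$ from the contractible subcomplex $B$ using \eqref{eq:cone}. By Lemma~\ref{l:link}(1), a type with parallel edges does not change $\widetilde\chi$. A type without parallel edges has no nontrivial automorphisms, and adds a cell of dimension $n+2-j$, where $j\in\{0,1,2\}$ is the number of marked branch vertices.

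To count the latter types, label the two branch vertices and the three arcs; each type has $12$ distinct labelings. A labeled type is given by three choices. There are $\binom2j$ choices of marked branch vertices. The numbers of interior vertices on the arcs form a triple with sum $n-j$ and at most one zero, giving $\binom{n+2-j}{2}-3$ choices. Finally, the markings can be placed in $n!$ ways. Therefore
$$\widetilde\chi(X)=\frac{n!}{12}\sum_{j=0}^2(-1)^{n-j}\binom2j\left(\binom{n+2-j}{2}-3\right)=(-1)^n\,\frac{n!}{12},$$
since $\binom{n+2}{2}-2\binom{n+1}{2}+\binom n2=1$.
\end{proof}

\end{document}
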